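# Direction of the scalar cascade in anisotropic compressible flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A passive tracer is studied in a homogeneous, white-in-time Gaussian flow of arbitrary anisotropy, smooth or rough. For every dimension $d\ge2$, velocity exponent $\xi$ and degree of compressibility, we determine which directions of the cascade are possible. The cascade is always direct if the flow is incompressible or $\xi\le1$. It is always inverse if the flow is smooth, planar and potential. In all remaining cases both directions occur. The critical dimension four of isotropic potential flows is thereby replaced by two. In three dimensions, stretching a smooth isotropic potential by a factor of three along two axes already makes the Lyapunov exponent positive and the cascade direct.

---

A quantity injected into a turbulent system may travel toward small scales, as energy does in three dimensions, or toward large ones, as it does in two [1]. The outcome is sensitive to rotation, stratification and confinement, all of which break isotropy [2]. A tracer advected by the white-in-time velocity of Kraichnan [3] is one of the few systems where the reversal can be located exactly.

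Chertkov, Kolokolov and Vergassola [4] located it for smooth isotropic flows. Their cascade is inverse when the degree of compressibility $\wp\le1$ exceeds $d/4$, so that $d=4$ is critical. The underlying Lyapunov exponent had been computed in [5]. Gawędzki and Vergassola [6] extended the threshold to $d/\xi^2$ for rough velocities of exponent $\xi$, and the corresponding phases were analyzed further in [7,8]. All these results assume isotropy.

Less is known without it. Planar Lyapunov exponents have been expressed through elliptic integrals for flows with the symmetry of a square [9], and through hypergeometric functions for general white-noise $2\times2$ matrices [10]. Uniaxial anisotropy has been treated perturbatively in $\xi$ [11], and compactifying one direction can make trajectories collapse [12]. To our knowledge, the direction of the cascade has not been determined for general anisotropy. This letter gives the phase diagram.

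The tracer starts from zero and obeys
$$\partial_t\theta+\mathbf u\cdot\nabla\theta-\kappa\Delta\theta=\phi .\tag{1}$$
The source is Gaussian, white in time and independent of $\mathbf u$. Its spatial covariance $\chi(R)$ is continuous and vanishes at infinity, and $\chi(0)>0$. The velocity is homogeneous, centered and Gaussian. Its increments over a separation $R\in\mathbb R^d$, $d\ge2$, have covariance $2a_{\alpha\beta}(R)\delta(t-t')$, with
$$a(R)=\int|k\cdot R|^\xi\,F(dk),\qquad 0<\xi\le2 .\tag{2}$$
Here $F$ is any finite measure on unit wave vectors with values in nonnegative symmetric matrices. The case $\xi=2$ is the smooth one. Throughout, a *flow* is assumed nondegenerate: $a(R)$ is positive definite for $R\ne0$. The degree of compressibility is
$$\wp=\int k\cdot F(dk)k\Big/\int\operatorname{tr}F(dk),$$
which is the ratio $C^2/S^2$ of [4] when $\xi=2$. Incompressible flows have $\wp=0$. Potential flows have $\wp=1$, that is, $F=kk^T\mu(dk)$ with a scalar measure $\mu$.

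We measure the direction of the cascade by the fraction of the injected variance that escapes dissipation,
$$\Phi=\lim_{\kappa\to0}\ \lim_{t\to\infty}\frac{\langle\theta^2\rangle}{\chi(0)\,t}.\tag{3}$$
The cascade is direct if $\Phi=0$ and inverse if $\Phi=1$. We prove three statements.

**(I)** *Fix $d$, $\xi$ and $\wp$. If $\wp=0$ or $\xi\le1$, every flow has a direct cascade. If $d=\xi=2$ and $\wp=1$, every flow has an inverse cascade. For all other parameters, there are flows with a direct cascade and flows with an inverse one.*

**(II)** *Every planar potential flow brings particles together. For $\xi=2$ its top Lyapunov exponent is negative. For $\xi<2$ and $\kappa=0$, two particles meet in finite time almost surely. For each $d\ge3$ and each $\xi$, there are potential flows with a positive exponent ($\xi=2$) or in which two particles almost surely never meet ($\xi<2$).*

**(III)** *Let $d=3$, $\xi=2$ and $\mathbf u=\nabla[\psi(t;x_1,\delta x_2,\delta x_3)]$ with $\psi$ isotropic. For $0<\delta\le1/3$ the Lyapunov exponent is positive and the cascade is direct, although it is inverse at $\delta=1$.*

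A heuristic picture, not used in the proofs, shows where the number two comes from. Take a potential flow whose wave vectors $k\simeq(1,\delta q)$ crowd around one axis. The amplitude of the relative velocity then depends essentially on $R_1$ alone, while its direction $(1,\delta q)$ remains random. Rescale the transverse coordinates and absorb the amplitude into the clock. The separation becomes a $d$-dimensional Brownian motion, which escapes to infinity when $d\ge3$. The plane is the borderline case, and there an exact inequality is needed.

We begin the analysis with Lagrangian separations. At $\kappa=0$ their generator is $\mathcal L=a_{\alpha\beta}\partial_\alpha\partial_\beta$. Write $r=|R|$, $n=R/r$ and $a[f]=\nabla f\cdot a\nabla f$. Call $H$ a *gauge* if it is even, homogeneous of degree one, and positive and $C^2$ away from the origin. With $v=\ln H$, set
$$D_H=1+\frac{H\,\mathcal LH}{a[H]}=2+\frac{\mathcal Lv}{a[v]} .$$
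For $H=r$ this is the local effective dimension of Meyers and Serrin [13]. The chain rule gives
$$\mathcal Lf(H)=a[H]\Big(f''+\frac{D_H-1}{H}f'\Big),\qquad
\mathcal L\frac{H^p}{p}=(p-2+D_H)H^{p-2}a[H],\tag{4}$$
where $H^p/p$ means $\ln H$ at $p=0$.

*There is a gauge for which $D_H$ is a constant $D$.* We construct it from principal eigenvalues, as is done for moment Lyapunov exponents [14]. The operator $f\mapsto r^{2-\xi-p}\mathcal L(r^pf)$ on the unit sphere is elliptic with Hölder coefficients. It therefore has a simple principal eigenvalue $\Lambda(p)$ and a positive $C^2$ eigenfunction $f_p$ of unit mean, both analytic in $p$ [15]. By uniqueness, $f_p$ inherits the orthogonal symmetries of $a$, including evenness.

Since $\Lambda(0)=0$ and $f_0=1$, both $\Lambda(p)/p$ and $\varphi_p=p^{-1}\ln f_p$ extend continuously to $p=0$. The function $v=\ln r+\varphi_p(n)$ satisfies
$$\mathcal Lv+p\,a[v]=r^{\xi-2}\Lambda(p)/p .$$
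At a minimum of $\varphi_p$ on the sphere, the left side is at least $\mathcal L\ln r+p\,n\cdot an$. At a maximum it is at most that expression. Hence $\Lambda(p)/p\to\pm\infty$ as $p\to\pm\infty$, and it vanishes at some $p$. The gauge $H=e^v$ then has $D_H\equiv2-p$.

Now let $H'$ be any other gauge. At an extremum of $\ln H-\ln H'$, the gradients of the two logarithms agree and their Hessians are ordered. Thus
$$\min D_{H'}\le D\le\max D_{H'} .\tag{5}$$
So $D$ is unique and depends continuously on $a$. By its definition, it is unchanged under linear changes of coordinates and under multiplication of $a$ by a positive homogeneous function. Taking $H'=r$ gives $D_{H'}=\operatorname{tr}a/(n\cdot an)$, whence
$$D>1.\tag{6}$$
For isotropic flows this ratio is constant, and $D=(d+\xi)/(1+\xi\wp)$, as in [6].

For incompressible flows $\partial_\alpha a_{\alpha\beta}=0$, so $\int\mathcal Lf(H)\,dR=0$ for all $f\in C_c^2(0,\infty)$. By homogeneity, $H$ maps the measure $a[H]\,dR$ to a multiple of $s^{d+\xi-1}ds$. Inserting (4) and integrating by parts gives
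$$D=d+\xi\qquad(\wp=0).\tag{7}$$

By (4), $H(R_t)$ is a Bessel process of dimension $D$, run with a clock whose rate is comparable to $H^\xi$. For $\xi<2$ it reaches zero in finite time almost surely if $D<2$, and never if $D>2$. Finiteness of the time follows because the occupation density of the process killed at zero is $O(s^{1-\xi})$ at small $H=s$. For $\xi=2$, the drift of $\ln H(R_t)$ is $(D-2)a[v]$, and $a[v]$ lies between two positive constants. The top Lyapunov exponent therefore has the sign of $D-2$.

We turn to the plane. Let $n=(\cos\vartheta,\sin\vartheta)$, let $n^\perp$ be its rotation by a right angle, and put $a_\perp=n^\perp\cdot a(n)n^\perp$. Define
$$\Theta=\int_0^{2\pi}\frac{\sqrt{\det a(n)}}{a_\perp}\,d\vartheta .$$
This is the total angle around the origin, measured at each point in the metric $a^{-1}$. It does not depend on the linear coordinates used. *Every planar flow satisfies*
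$$D\le1+(2\pi/\Theta)^2.\tag{8}$$
Equality holds for isotropic flows, where $(2\pi/\Theta)^2=a_\perp/(n\cdot an)$.

To prove (8), write the gauge with $D_H\equiv D$ as $H=r\,h(\vartheta)$. On the unit circle its Hessian is $(h+h'')n^\perp n^{\perp T}$, so
$$h(h+h'')\,a_\perp=(D-1)\,a[H].$$
The Cauchy–Schwarz inequality gives $h^2=(n\cdot\nabla H)^2\le(n\cdot a^{-1}n)\,a[H]$. In the plane, $n\cdot a^{-1}n=a_\perp/\det a$. Hence
$$\frac{h+h''}{h}\ge(D-1)\frac{\det a}{a_\perp^2}>0 .$$
It follows that $h$ is the support function of an origin-symmetric convex body $K$. Its area is $|K|=\frac12\int h(h+h'')$, and its polar has area $|K^\circ|=\frac12\int h^{-2}$. The Blaschke–Santaló inequality [16] states that $|K||K^\circ|\le\pi^2$. Using Cauchy–Schwarz once more,
$$\sqrt{D-1}\;\Theta\le\int_0^{2\pi}\sqrt{\frac{h+h''}{h}}\,d\vartheta\le2\sqrt{|K||K^\circ|}\le2\pi ,$$
which is (8).

The central step is that *every planar potential flow has $\Theta>2\pi$*, and hence $D<2$.

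We first choose coordinates adapted to the flow, in the manner of the Lewis position of convex geometry [17]. Maximize $\int|k\cdot Sk|^{1+\xi/2}\mu(dk)$ over symmetric matrices with $\operatorname{tr}S^2=1$. Replacing $S$ by $|S|$ cannot lower the integral, so we may take $S\ge0$. The Lagrange condition is
$$\int(k\cdot Sk)^{\xi/2}\,kk^T\mu(dk)=c_0S,\qquad c_0>0 .$$
The left side dominates a positive multiple of $a(e)$, where $e$ is a top eigenvector of $S$. Thus $S$ is positive definite.

Set $R=S^{1/2}z$ and define
$$q=\frac{S^{-1/2}k}{|S^{-1/2}k|},\qquad m=\frac{Sq}{|Sq|},\qquad dw=c_0^{-1}(k\cdot Sk)^{\xi/2}\,|S^{-1/2}k|^2\,\mu(dk).$$
In the new coordinates, dropping the factor $c_0$,
$$a(z)=\int|m\cdot z|^\xi\,qq^T\,dw,\qquad\int qq^T\,dw=I .\tag{9}$$
In particular $w$ has total mass two. After a rotation and a rescaling of $S$, neither of which alters the form of (9), we may take $S=\operatorname{diag}(1,\tau)$ with $\tau>0$. An overbar will denote the average over $\vartheta$.

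The determinant is bounded below by a standard argument [18]. The Cauchy–Binet formula gives
$$\det a(n)=\iint|m\cdot n|^\xi\,|m'\cdot n|^\xi\;\tfrac12(q\wedge q')^2\,dw\,dw' .$$
By (9), $\frac12(q\wedge q')^2dw\,dw'$ is a probability measure with both marginals equal to $w/2$. Jensen's inequality then yields $\ln\det a(n)\ge\xi\int\ln|m\cdot n|\,dw$.

This inequality is strict for all but finitely many $n$. Indeed, nondegeneracy requires three pairwise nonparallel wave vectors in the support of $\mu$. Equality would force $|m_1\cdot n||m_2\cdot n|=|m_1\cdot n||m_3\cdot n|$ for the corresponding unit vectors $m_i$. Since $\overline{\ln|m\cdot n|}=-\ln2$, we obtain
$$\overline{\ln\det a}>-2\xi\ln2 .\tag{10}$$

Next we bound $a_\perp$ from above. The measure $(q\cdot n^\perp)^2dw$ has mass one and $\xi\le2$, so
$$a_\perp\le Q^{\xi/2},\qquad Q=\int(m\cdot n)^2(q\cdot n^\perp)^2\,dw .$$
We compare $Q$ with $P=\cos^2\vartheta+\tau^2\sin^2\vartheta$, for which
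$$\overline{\ln P}=2\ln\frac{1+\tau}{2},\qquad\overline{\sin^2\vartheta\cos^2\vartheta/P}=\frac1{2(1+\tau)^2}.$$
The identity $(\cos^2\vartheta-\tau\sin^2\vartheta)^2=P-(1+\tau)^2\sin^2\vartheta\cos^2\vartheta$ then gives
$$\overline{(\cos^2\vartheta-\tau\sin^2\vartheta)^2/P}=\tfrac12 .$$
For $q=(q_1,q_2)$ we have
$$|Sq|\,(m\cdot n)(q\cdot n^\perp)=q_1q_2(\cos^2\vartheta-\tau\sin^2\vartheta)-(q_1^2-\tau q_2^2)\sin\vartheta\cos\vartheta .$$
Square this, divide by $P$ and average. The cross term is odd in $\vartheta$, so
$$\overline{\frac{(m\cdot n)^2(q\cdot n^\perp)^2}{P}}=\frac{(1+\tau)^2q_1^2q_2^2+(q_1^2-\tau q_2^2)^2}{2(1+\tau)^2\,|Sq|^2}=\frac1{2(1+\tau)^2}.\tag{11}$$
The last equality holds because the numerator is $(q_1^2+q_2^2)(q_1^2+\tau^2q_2^2)=|Sq|^2$.

The average (11) is the same for every wave vector, which is why the anisotropy drops out. Integrating over $w$ gives $\overline{Q/P}=(1+\tau)^{-2}$. Hence
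$$\overline{\ln Q}\le\overline{\ln P}+\ln\overline{Q/P}=-2\ln2,\qquad\overline{\ln a_\perp}\le-\xi\ln2 .$$
Combining this with (10),
$$\ln\frac{\Theta}{2\pi}\ge\tfrac12\,\overline{\ln\det a}-\overline{\ln a_\perp}>0 .$$
By (8), $D<2$. This proves the planar part of (II).

We now show that *potential flows in $d$ dimensions can have $D$ larger than any given number below $d$*. An isotropic potential flow has $a\propto r^\xi(I+\xi nn^T)$. Replace its potential $\psi(x)$ by $\psi(Ax)$, with $A=\operatorname{diag}(1,\delta,\dots,\delta)$. Use the coordinates $A^{-1}R=(X,Y)\in\mathbb R\times\mathbb R^{d-1}$ and put $\eta=\delta^2$. Up to a positive homogeneous factor, the generator becomes
$$\widetilde{\mathcal L}=\Delta+\xi\,\nu_\alpha\nu_\beta\partial_\alpha\partial_\beta,\qquad\nu=\frac{(X,\eta Y)}{|(X,\eta Y)|}.\tag{12}$$
Divide $X$ by $\sqrt{1+\xi}$, and let $r$ be the radius in the resulting coordinates. The coefficient matrix then has eigenvalues in $[1/3,3]$. As $\eta\to0$ it tends to $I$, uniformly on $|X|\ge\sigma r$ for each $\sigma>0$.

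Fix $p>2-d$ with $p\ne0$, and consider
$$V=\frac{r^p}{p}+\varepsilon\,r^{p-1}\varrho,\qquad\varrho=\sqrt{X^2+\sigma^2r^2},\qquad0<\sigma\le\tfrac12 .$$
For small $\varepsilon$, $V=H^p/p$ for a gauge $H$. On the unit sphere, uniformly in $\sigma$,
$$\nabla\nabla V=\nabla\nabla(r^p/p)+\varepsilon\nabla\nabla\varrho+O(\varepsilon).$$
Since $\varrho$ is a norm, $\nabla\nabla\varrho\ge0$. In the layer $|X|\le\sigma$,
$$\partial_X^2\varrho=\frac{(1+\sigma^2)\sigma^2|Y|^2}{\varrho^3}\ge\frac1{4\sigma}.$$
Inside the layer we therefore have $\widetilde{\mathcal L}V\ge\varepsilon/(12\sigma)-C$. Outside it, $\widetilde{\mathcal L}V\ge p+d-2-C\varepsilon-o(1)$ as $\eta\to0$. The constant $C$ depends only on $p$ and $d$.

Choosing $\varepsilon$, then $\sigma$, then $\eta$ small makes $\widetilde{\mathcal L}V$ positive everywhere. By (4) and (5), $D>2-p$, and so
$$\liminf_{\delta\to0}D\ge d .\tag{13}$$
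This completes the proof of (II). It also shows that the planar bounds $D<2$ and $\Theta>2\pi$ are sharp.

For $d=3$ and $\xi=2$, the sign of $D-2$ in this family follows from a quadrature. Return to the coordinates of (12), take $\eta<1$, and set $y=|Y|$ and $s=X/y$. By symmetry, the gauge with $D_H\equiv D$ has $v=\ln y+g(s)$ with $g'(0)=0$. Euler's relation on the axis gives $sg'(s)\to1$ as $s\to\infty$. Differentiation yields
$$y^2(s^2+\eta^2)\,\widetilde{\mathcal L}v=(s^4+bs^2+\eta^2)\,g''+s(s^2+c)\,g'-2\eta^2,\tag{14}$$
with $b=3-4\eta+3\eta^2$ and $c=5\eta^2-4\eta$. The left side is $D-2$ times a positive function.

Factor the quartic as $(s^2+u_1)(s^2+u_2)$, with $0<u_1<u_2$. An integrating factor is
$$M=(s^2+u_2)^{1/2}\Big(\frac{s^2+u_2}{s^2+u_1}\Big)^{\beta},\qquad2\beta=\frac{u_1-c}{u_2-u_1}.$$
The product $Mg'$ goes from $0$ at $s=0$ to $1$ at infinity. Integrating (14) thus shows that $D-2$ has the sign of $1-J$, where
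$$J=2\eta^2\int_0^\infty\frac{M\,ds}{(s^2+u_1)(s^2+u_2)} .\tag{15}$$

Let $\eta\le1/9$. Then $u_1u_2=\eta^2$, $u_1\le\eta$, $u_2\le3$ and $0<-c\le4\eta$. Moreover,
$$u_2-u_1=\sqrt{b^2-4\eta^2}\ge b-2\eta=3(1-\eta)^2\ge64/27 .$$
Hence $0<2\beta\le15/64<1/4$, and
$$J\le2\eta^2\,u_2^{-1/2}\Big(\frac{u_2}{u_1}\Big)^{\beta}\frac{\pi}{2\sqrt{u_1}}=\pi\eta\Big(\frac{u_2}{\eta}\Big)^{2\beta}\le\pi\,3^{1/4}\eta^{3/4}\le\pi\,3^{-5/4}<1 .$$
So $D>2$ for all $\delta\le1/3$, whereas $D=5/3$ at $\delta=1$.

Anisotropy can also act in the opposite sense. *For $\xi>1$, in any dimension, potential flows can have $D$ arbitrarily close to one.* Put the wave vectors on the coordinate axes, so that $\mathcal L_0=\sum_i|R_i|^\xi\partial_i^2$. Fix $2-\xi<p<1$ and take
$$V=\sum_i(R_i^2+\varepsilon^2r^2)^{p/2}.$$
On the unit sphere, all terms produced by differentiating $\varepsilon^2r^2$ are $O(\varepsilon^p)$. Therefore
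$$\mathcal L_0V=p\sum_i|R_i|^\xi\,\frac{(p-1)R_i^2+\varepsilon^2}{(R_i^2+\varepsilon^2)^{2-p/2}}+O(\varepsilon^p).$$
The positive terms in the sum are at most $\varepsilon^{\xi+p-2}$, which tends to zero. The largest coordinate contributes a negative amount bounded away from zero. Thus $\mathcal L_0V<0$ for small $\varepsilon$.

This strict inequality survives the addition of a weak isotropic potential flow, which makes the flow nondegenerate. By (4) and (5), $D<2-p$, and $p$ may be taken close to one. Nondegenerate potential flows form a convex set and $D$ is continuous, so for $\xi>1$ they realize every value in $(1,d)$. In the plane they realize no other value.

One more family is needed. *Smooth planar flows with $D>2$ exist with $\wp$ arbitrarily close to one.* For $0<\delta<1$, take two modes of equal weight with wave vectors along $(1,\mp\delta)$ and polarizations $e_\pm=(1,\pm\delta)$. Put $\gamma=(1+\delta^2)/(1-\delta^2)>1$, so that $\wp=\gamma^{-2}$. In the coordinates $R=x_1e_++x_2e_-$, with polar variables $(r,\vartheta)$, the generator is proportional to
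$$\mathcal L_0=(x_1+\gamma x_2)^2\partial_1^2+(x_2+\gamma x_1)^2\partial_2^2,$$
and
$$\mathcal L_0\ln r=(\gamma^2-1)\frac{(x_1^2-x_2^2)^2}{r^4}.$$
This is positive except on the diagonals. There $\mathcal L_0$ is a positive multiple of the Laplacian, and $\Delta\cos4\vartheta>0$. Hence $\mathcal L_0(\ln r+\varepsilon\cos4\vartheta)>0$ everywhere for small $\varepsilon>0$. Adding a weak isotropic flow gives a nondegenerate flow with $D>2$ and with $\wp$ as close to $\gamma^{-2}$ as we wish.

We can now pass to the scalar. Its pair correlation obeys the standard closed equation [3,6]
$$\partial_tC=\mathcal L_\kappa C+\chi,\qquad\mathcal L_\kappa=\mathcal L+2\kappa\Delta .$$
Thus $C(t,R)=\int_0^t\mathbb E_R\,\chi(R_{t'})\,dt'$, where the separation is now the nondegenerate diffusion generated by $\mathcal L_\kappa$. *The cascade is inverse if $D<\xi$ and direct if $D>\xi$.* For isotropic flows this reproduces the thresholds of [4,6]. We use the gauge with $D_H\equiv D$.

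Suppose $D<\xi$, and choose $2-\xi<p<2-D$. By (4), $\mathcal LH^p$ is negative and of order $r^{p+\xi-2}$, while $\Delta H^p=O(r^{p-2})$. So $H^p\to\infty$ and $\mathcal L_\kappa H^p\le-1$ outside a ball. By Khasminskii's criterion [19], the diffusion is then ergodic, with an invariant probability $\pi_\kappa$.

By scaling, $\pi_\kappa$ is the image of $\pi_1$ under dilation by $\kappa^{1/\xi}$. Therefore
$$\lim_{t\to\infty}\frac{C(t,R)}{t}=\int\chi(\kappa^{1/\xi}x)\,\pi_1(dx),$$
which tends to $\chi(0)$ as $\kappa\to0$. Hence $\Phi=1$. The limit does not depend on $R$, so the retained variance accumulates at arbitrarily large scales.

Suppose $D>\xi$, choose $2-D<p<2-\xi$, and let $V=H^p/p$. Now $\mathcal L_\kappa V>0$ for $H\ge H_0$, with some $H_0$. Let $W=f(V)$, where $f$ is smooth and convex, with $f'=0$ where $H\le H_0$ and $f'=1$ where $H\ge2H_0$. Then $\mathcal L_\kappa W\ge0$ everywhere, strictly so for $H\ge2H_0$.

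Define $W_N$ by multiplying $dW/dH$ by a smooth cutoff in $H/N$, equal to one for $H\le N$ and to zero for $H\ge2N$. If an invariant probability $\pi$ existed, then $\int\mathcal L_\kappa W_N\,d\pi=0$, because $W_N$ is constant outside a compact set. In the shell $N\le H\le2N$ we have $\mathcal L_\kappa W_N=O(N^{p+\xi-2})\to0$. It would follow that $\int\mathcal L_\kappa W\,d\pi=0$, which is impossible since $\pi$ charges every open set.

So there is no invariant probability. Any vague limit of the time-averaged laws is a finite invariant measure, and must therefore be zero. Hence $C(t,R)/t\to0$ and $\Phi=0$.

This criterion proves (III). It also gives the first two assertions of (I): equations (6) and (7) give $D>\xi$ when $\xi\le1$ or $\wp=0$, and smooth planar potential flows have $D<2=\xi$.

For the last assertion of (I), we note that $\wp$ can be lowered without changing $D$. Apply the linear map $B=\operatorname{diag}(\ell,1,\dots,1)$, $\ell\ge1$, to positions and velocities. With $k'=B^{-1}k$, the new flow has the same $D$ and
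$$\wp(\ell)=\frac{\int|k'|^{\xi-2}\,k\cdot F(dk)k}{\int|k'|^\xi\operatorname{tr}[BF(dk)B]}\le\frac{\ell^{2-\xi}\int\operatorname{tr}F(dk)}{\ell^2\,a_{11}(e_2)}\longrightarrow0\qquad(\ell\to\infty).$$
By continuity, every value in $(0,\wp(1)]$ is attained.

Now let $\xi>1$ and $\wp>0$. We have constructed potential flows with $D<\xi$, so an inverse cascade occurs at this value of $\wp$. If $d>\xi$, equation (13) supplies potential flows with $D>\xi$, so a direct cascade occurs as well. The only case left is $d=\xi=2$ with $\wp<1$, where the two-mode family supplies the direct cascade. This completes the proof of (I).

The degree of compressibility thus fixes the direction of the cascade only at its extreme values. A smooth potential flow must have an inverse cascade in two dimensions, need not have one in three, and can have one in any dimension. We have left aside flows exactly at the threshold $D=\xi$. We have also not proved that $D<d$ for all potential flows when $d\ge3$, although this is true in the plane and (13) shows that no smaller bound is possible. Neither point affects (I)–(III).
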